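\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fo}{\mathfrak{o}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Volume preserving actions on products of spheres]{Volume preserving actions of $\PSL_2(\RR)$ on products of two spheres}
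\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An action of a Lie group is locally free if all its stabilizers are discrete. We show that $\PSL_2(\RR)$ has a smooth, locally free, volume preserving action on $S^7\times S^N$ for every large $N$. Using a quaternion algebra over a sextic field, we extend the action of the $(2,3,7)$ triangle group on the Brieskorn homology sphere $\Sigma$ to a volume preserving action on a standard sphere. We then glue two copies of the induced action along $\Sigma\times\Sigma$ and identify the resulting manifold. In particular, Hilbert modular groups act faithfully on a product of two spheres by volume preserving diffeomorphisms isotopic to the identity.
\end{abstract}

\maketitle

\section{Introduction}

A smooth action of a Lie group on a closed manifold is \emph{volume preserving} if it leaves a smooth positive density invariant. Zimmer's program \cite{Zimmer}, \cite{FisherSurvey} asks which manifolds carry such an action of a non-compact simple Lie group or of a lattice. The classical examples for a simple group $G$ fall into two classes.

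The first class consists of the actions by translation on compact homogeneous spaces, and of the actions induced from a cocompact lattice of $G$. The second class comes from the first one by cutting and pasting along invariant submanifolds. This procedure was discovered for lattices by Katok and Lewis \cite{KatokLewis} and was carried over to Lie groups by Benveniste \cite{Benveniste}, see also \cite{BenvenisteFisher}, \cite{FisherDef}.

The manifolds obtained in these works have infinite fundamental group, and a theorem of Gromov \cite{Gromov} shows that this is often forced. If a non-trivial real analytic action of $G$ preserves a volume and an analytic connection, then the fundamental group has a linear representation whose Zariski closure contains a group locally isomorphic to $G$. It is natural to ask how much topology is forced by the volume alone (see \cite{FisherSurvey} for groups of higher rank). The simplest test cases are the spheres and their products. Every linear group acts projectively on a sphere, but these actions do not preserve a volume. We know of no earlier example of a volume preserving action of a non-compact simple group on a product of spheres.

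Our main result is that such actions exist, and that two factors are enough.

\begin{mainthm}\label{thm:A}
There is an integer $N_0$ such that, for every $N\geq N_0$, the group $\PSL_2(\RR)$ has a locally free $C^\infty$ action on $S^7\times S^N$ which preserves the standard volume.
\end{mainthm}

Let $G=\PSL_2(\RR)$, let $\Gamma\subset G$ be the $(2,3,7)$ triangle group and let $\Sigma=G/\Gamma$. This is an integral homology $3$-sphere, so the join $\Sigma*\Sigma$ has the homotopy type of $S^7$. The group $G$ acts on the join, and the difficulty is to replace the join by a smooth manifold with an invariant volume. Each half of the join is a bundle over $\Sigma$ whose fiber is the cone on $\Sigma$, with its action of $\Gamma$. Our second result supplies a smooth substitute for that cone.

\begin{mainthm}\label{thm:B}
For every large $n$, there is a volume preserving $C^\infty$ action of $\Gamma$ on $S^n$ which contains, as an invariant submanifold, the manifold $\Sigma$ with its action of $\Gamma$ by left translations.
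\end{mainthm}

Theorem \ref{thm:A} also gives actions of lattices of higher rank, for example of $\PSL_2(\ZZ[\sqrt2])$.

\begin{maincor}\label{cor:C}
Let $\Delta$ be an irreducible lattice in $\PSL_2(\RR)^s$, $s\geq2$, and let $N\geq N_0$. Then $\Delta$ acts faithfully on $S^7\times S^N$ by volume preserving diffeomorphisms which are isotopic to the identity. Some elements of $\Delta$ have positive entropy with respect to the volume.
\end{maincor}

We do not decide whether $\PSL_2(\RR)$ has a non-trivial volume preserving action on a single sphere, and our method does not apply to simple groups of higher rank (see Remark \ref{rem:limits}). The gluing that we use is the one of Katok--Lewis and Benveniste. Our contribution is the construction of the pieces and the matching of their normal bundles.

Sections \ref{sec:gluing} and \ref{sec:lattices} collect what we need on gluing and on quaternionic lattices. Theorem \ref{thm:B} is proved in Section \ref{sec:sphere}. In Section \ref{sec:normal} we compute the normal bundle of $\Sigma\times\Sigma$ in the induced action, and in Section \ref{sec:product} we prove Theorem \ref{thm:A} and Corollary \ref{cor:C}.

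\section{Generalities on induced actions and gluing}\label{sec:gluing}

Manifolds and actions are of class $C^\infty$. By a \emph{volume} we mean a smooth positive density.

Let $\Delta$ be a cocompact lattice in a connected Lie group $\mathcal G$ and let $Y$ be a manifold with an action of $\Delta$. We denote by $\mathcal G\times_\Delta Y$ the quotient of $\mathcal G\times Y$ by the relation $(g,y)\sim(g\delta^{-1},\delta y)$, $\delta\in\Delta$, and by $[g,y]$ the class of $(g,y)$. It is a bundle over $\mathcal G/\Delta$ with fiber $Y$, on which $\mathcal G$ acts by left translations. If $\Delta$ preserves a volume on $Y$, then the product of that volume with a Haar measure defines a $\mathcal G$-invariant volume on $\mathcal G\times_\Delta Y$.

When $Y=M$ is a finite dimensional real representation of $\Delta$, we get a flat vector bundle over $\mathcal G/\Delta$, which we denote by $[M]$. The tangent bundle of $\mathcal G/\Delta$ is the flat bundle of the adjoint representation.

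We use twice the following standard fact (see \cite{Husemoller}): two stably isomorphic real vector bundles of the same rank over a closed manifold are isomorphic, provided that this rank is larger than the dimension of the base.

\begin{lem}\label{lem:flat}
For every $M$ there is an integer $m\geq1$ such that the vector bundle $[M^{\oplus m}]$ is trivial.
\end{lem}

\begin{proof}
The real Pontryagin classes of a flat bundle vanish. The Pontryagin character is injective on $\widetilde{KO}(\mathcal G/\Delta)\otimes\QQ$, so the reduced class of $[M]$ is torsion. A multiple of $[M]$ is thus stably trivial, and a large multiple of that one is trivial.
\end{proof}

We now recall the gluing of \cite{KatokLewis} and \cite{Benveniste}. We include a proof, in order to have it in the form that we need. Let $\mathcal G$ be any Lie group and suppose that we are given:
\begin{enumerate}
\item[a)] a closed $\mathcal G$-manifold $A$ with an invariant volume $\mu$;
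\item[b)] a $\mathcal G$-vector bundle $\nu$ of rank $r\geq1$ over a closed $\mathcal G$-manifold $P$, and an invariant volume $\mu_0$ on its total space which is locally the product of a volume on $P$ with the Lebesgue measure;
\item[c)] an invariant open neighborhood $\mathcal U\subset\nu$ of the zero section, with star-shaped fibers, and a smooth equivariant map $\tau:\mathcal U\to A$ which is an open embedding near the zero section;
\item[d)] an equivariant automorphism $\sigma$ of the vector bundle $\nu$, which covers a diffeomorphism of $P$ and preserves $\mu_0$.
\end{enumerate}
We identify $P$ with its image in $A$. Let $S(\nu)$ be the bundle of rays of $\nu$ and let $\hat A=(A\setminus P)\sqcup S(\nu)$ be the spherical blow-up of $A$ along $P$. It is homeomorphic to the complement of an open tubular neighborhood of $P$.

\begin{prop}\label{prop:gluing}
Let $X$ be the space obtained by gluing two copies of $\hat A$ along $S(\nu)$ by means of $\sigma$. There is a smooth structure on $X$ for which the action of $\mathcal G$ is smooth and preserves a volume.
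\end{prop}

\begin{proof}
We first make $\tau$ volume preserving. Write $\tau^*\mu=J\mu_0$. The function $J\geq0$ is continuous and invariant on $\mathcal U$, and it is smooth and positive near the zero section. Put
\[
\theta(v)=\Big(r\int_0^1J(tv)\,t^{r-1}dt\Big)^{1/r}v,\qquad v\in\mathcal U.
\]
The map $\theta$ is equivariant, preserves each ray, and is a diffeomorphism between two neighborhoods of the zero section. On the ray through a vector $v$ it sends $av$ to $bv$, where $b^r=r\int_0^aJ(tv)t^{r-1}dt$. Thus $b^{r-1}db=J(av)a^{r-1}da$, that is, $\theta^*\mu_0=J\mu_0$. The map $\tau'=\tau\circ\theta^{-1}$ is defined near the zero section and satisfies $\tau'^*\mu=\mu_0$. For $g$ in a given compact subset of $\mathcal G$, we have $\tau'(gv)=g\tau'(v)$ for all $v$ in some neighborhood of the zero section.

Choose a Euclidean norm on $\nu$ and view $S(\nu)$ as the unit sphere bundle. The formula
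\begin{equation}\label{eq:neck}
g(v,s)=\big(gv/|gv|,\ |gv|^r s\big)
\end{equation}
defines a smooth action of $\mathcal G$ on $S(\nu)\times\RR$. The map $p(v,s)=|s|^{1/r}v$ is equivariant, and it is a diffeomorphism from each of the open sets $\{s>0\}$ and $\{s<0\}$ onto the complement of the zero section in $\nu$. In polar coordinates $\mu_0=a^{r-1}|da|\,\lambda$, where $\lambda$ is a volume on $S(\nu)$. Hence $p^*\mu_0=\frac1r|ds|\,\lambda$, which is a volume on the whole of $S(\nu)\times\RR$.

For a small $\varepsilon>0$, attach $S(\nu)\times(-\varepsilon,\varepsilon)$ to one copy of $A\setminus P$ by $\tau'\circ p$ on $\{s>0\}$, and to a second copy by $\tau'\circ\sigma\circ p$ on $\{s<0\}$. This gives the smooth structure of $X$. Both attaching maps pull $\mu$ back to $\frac1r|ds|\,\lambda$, so $X$ has a volume which restricts to $\mu$ on the two copies of $A\setminus P$. Near a point of $\mathcal G\times S(\nu)$ the action is given by \eqref{eq:neck}, hence it is smooth. It preserves the volume on a dense open set, hence everywhere.
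\end{proof}

\section{Generalities on quaternionic lattices}\label{sec:lattices}

From now on we write
\[
G=\PSL_2(\RR)\subset H=\PSL_2(\CC),\qquad C=\SO(3)^4.
\]
Their real Lie algebras are $\fg$, $\fh=\fg\otimes_\RR\CC$ and $\fc$, of dimensions $3$, $6$ and $12$.

Let $k=\QQ(\cos\frac{2\pi}7)$ and let $B$ be the quaternion algebra over $k$ which is ramified exactly at two of the three real places. We call the third place $v_0$. Let $\OO$ be a maximal order of $B$ and $\OO^1$ its group of elements of reduced norm one. The place $v_0$ embeds $\OO^1$ in $\SL_2(\RR)$, and by Shimura \cite{Shimura} the group $\Gamma=\OO^1/\{\pm1\}$ is the $(2,3,7)$ triangle group. The quotient $\Sigma=G/\Gamma$ is the Brieskorn manifold of type $(2,3,7)$, which is an integral homology sphere (Milnor \cite{MilnorBrieskorn}).

Choose $b\in k$ negative at $v_0$ and positive at the two other real places, and let $\ell=k(\sqrt b)$. The field $\ell$ has one complex place and four real places, and
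\[
(B\otimes_k\ell)\otimes_\QQ\RR\cong M_2(\CC)\times\mathbb H^4,
\]
where $\mathbb H$ is the algebra of Hamilton quaternions. In particular $B\otimes_k\ell$ is a division algebra. Consider its order $\OO_\ell=\OO\otimes_{\fo_k}\fo_\ell$. The group $\OO_\ell^1$ is a subgroup of $\SL_2(\CC)\times\SU(2)^4$. The first projection identifies $\Lambda_0=\OO_\ell^1/\{\pm1\}$ with a cocompact lattice of $H$ which contains $\Gamma$ (see \cite[Chapter 8]{MaclachlanReid}). The second projection gives a homomorphism $c:\Lambda_0\to C$.

By Selberg's lemma, $\Lambda_0$ has a torsion free normal subgroup $\Lambda'$ of finite index. We put
\[
\Lambda=\Gamma\Lambda',\qquad\Gamma'=\Gamma\cap\Lambda',\qquad\Phi=\Lambda/\Lambda'=\Gamma/\Gamma',
\]
and we denote by $\bar\gamma$ the image in $\Phi$ of an element $\gamma$ of $\Lambda$. The group $\Lambda$ acts on $\fh$ by the adjoint representation and on $\fc$ through $\Ad\circ c$.

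\begin{lem}\label{lem:Lambda}
a) The natural map $\Sigma\to H/\Lambda$ is an embedding.

b) The group $\Lambda$ preserves a lattice $L$ in the vector space $\fh\oplus\fc$.
\end{lem}

\begin{proof}
The group $\Lambda\cap G$ is discrete and contains $\Gamma$. As $\Gamma$ has the smallest coarea among all lattices of $G$, we have $\Lambda\cap G=\Gamma$, which proves a). For b), take the elements of reduced trace zero in $\OO_\ell$, on which $\Lambda$ acts by conjugation.
\end{proof}

Let $\rho:\Gamma\to H\times C$ be the homomorphism $\gamma\mapsto(\gamma,c(\gamma))$.

\begin{lem}\label{lem:path}
There is a family of homomorphisms $\rho_t:\Gamma'\to H\times C$, depending smoothly on $t\in\RR$, such that $\rho_t$ is the restriction of $\rho$ for $t\leq1$ and is trivial for $t\geq2$.
\end{lem}

\begin{proof}
The group $\Gamma'$ is the fundamental group of a closed orientable hyperbolic surface. The Euler number of that surface is even, so the inclusion of $\Gamma'$ in $G$ lifts to $\SL_2(\RR)$. The lift takes its values in $\OO^1\subset\OO_\ell^1$. Therefore the restriction of $\rho$ to $\Gamma'$ lifts to $\SL_2(\CC)\times\SU(2)^4$.

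For the fundamental group $\pi$ of a closed orientable surface of genus at least $2$, the spaces $\Hom(\pi,\SL_2(\CC))$ and $\Hom(\pi,\SU(2))$ are connected (see Goldman \cite{Goldman}). They are real algebraic sets, so the lift is joined to the trivial homomorphism by a continuous semialgebraic path \cite{BCR}. By Puiseux's theorem such a path is, after a change of parameter, a finite concatenation of arcs which are analytic on closed intervals. We reparametrize each arc so that it is constant near its ends, and we project to $H\times C$.
\end{proof}

\section{An action of the triangle group on a sphere}\label{sec:sphere}

\subsection{An open subset of Euclidean space with an action of $H\times C$}\label{sub:E}

For Theorem \ref{thm:B} alone, a trivial vector bundle over $H/\Lambda$ would be enough. We use a larger space in order to obtain the symmetry of Proposition \ref{prop:swap} below.

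Let $R=\RR[\Phi]$ be the left regular representation, with the Euclidean norm for which $\Phi$ is an orthonormal basis. We regard $\fh$, $\fc$ and $R$ as representations of $\Lambda\times C$ on which $C$ acts trivially. Let $\fc'$ be the vector space $\fc\oplus\RR^6$ with the following action of $\Lambda\times C$: the group $\Lambda$ acts trivially, and $C$ acts by the adjoint representation on $\fc$ and trivially on $\RR^6$. The representations $\fc$, $\fc'$ and $R$ are orthogonal.

By Lemma \ref{lem:flat} we can fix $m\geq1$ such that the flat bundle $[Q]$ over $H/\Lambda$ is trivial, where
\[
Q=(\fh\oplus\fc\oplus\fc')\otimes R^m.
\]
Let $d=\dim Q=36m|\Phi|$. Let $e\in R^m$ be the sum of all basis vectors, and decompose $Q=Q_0\oplus Q_1\oplus Q_2$ with
\[
Q_0=\fh\otimes e,\qquad Q_1=(\fh\oplus\fc)\otimes e^\perp,\qquad Q_2=(\fc\otimes e)\oplus(\fc'\otimes R^m).
\]
We identify $Q_0$ with $\fh$. The representation $Q_2$ is orthogonal. The space $Q_1$ contains the $\Lambda$-invariant lattice $L\otimes(e^\perp\cap\ZZ[\Phi]^m)$, and we denote by $T$ the quotient torus. Define
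\[
F=H\times_\Lambda T,\qquad E=H\times_\Lambda(T\times Q_2).
\]
Then $F$ is a closed manifold and $E$ is a Euclidean vector bundle over $F$. The group $H\times C$ acts on $E$: the first factor by left translations, the second one through its action on $Q_2$. This action preserves the norm $|\cdot|$ of the fibers. It also preserves the volume $\mu_E$ defined by Haar measures on $H$, $T$ and $Q_2$.

\begin{lem}\label{lem:open}
The manifold $E$ is diffeomorphic to an open subset of $\RR^d$.
\end{lem}

\begin{proof}
The tangent bundle $TF$ is isomorphic to the pull-back of $[Q_0\oplus Q_1]$ under $F\to H/\Lambda$, and $E$ is the pull-back of $[Q_2]$. Hence $TF\oplus E$ is trivial. The dimension of $F$ is $\frac d2-12$ and the rank of $E$ is $\frac d2+12$. By Whitney's theorem $F$ embeds in $\RR^d$. The normal bundle of the embedding is stably isomorphic to $E$ and has the same rank, which is larger than $\dim F$. The two bundles are therefore isomorphic, and $E$ is diffeomorphic to a tubular neighborhood of $F$.
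\end{proof}

We fix such a diffeomorphism, without any equivariance, and write $E\subset\RR^d$.

\subsection{Proof of Theorem \ref{thm:B}}\label{sub:action}

Let $j\geq0$ be an integer. Consider the vector space and its open subset
\[
V=(\RR^d)^\Phi\times\RR^j\ \supset\ U=E^\Phi\times\RR^j,
\]
whose points we write $(x,w)$ with $x=(x_\phi)_{\phi\in\Phi}$. Let $S=V\cup\{\infty\}$ be the round sphere of dimension $n=d|\Phi|+j$. The group $\Gamma$ acts orthogonally on $V$, and thus isometrically on $S$, by
\begin{equation}\label{eq:perm}
\big((x_\phi)_\phi,w\big)\longmapsto\big((x_{\bar\gamma^{-1}\phi})_\phi,w\big).
\end{equation}
We modify this action on a compact subset of $U$. The function
\[
q(x,w)=\sum_{\phi\in\Phi}|x_\phi|^2+|w|^2,
\]
where $|x_\phi|$ is the norm in the vector bundle $E$, is smooth and proper on $U$. Let $\mu_U$ be the product of the volumes $\mu_E$ and of the Lebesgue measure of $\RR^j$.

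Choose a representative $s_\phi\in\Gamma$ of each $\phi\in\Phi$. For $\gamma\in\Gamma$ the element $s_\phi^{-1}\gamma s_{\bar\gamma^{-1}\phi}$ lies in $\Gamma'$. With $\rho_t$ as in Lemma \ref{lem:path}, put
\[
\alpha_t(\gamma)(x,w)=\Big(\big(\rho_t(s_\phi^{-1}\gamma s_{\bar\gamma^{-1}\phi})\,x_{\bar\gamma^{-1}\phi}\big)_\phi,\ w\Big).
\]
For each $t$ this is an action of $\Gamma$ on $U$, namely the action coinduced from $\rho_t$ on the factor $E^\Phi$. It preserves $q$ and $\mu_U$, and for $t\geq2$ it is the action \eqref{eq:perm}. Since every $\alpha_t$ preserves $q$, the formula
\begin{equation}\label{eq:radial}
\gamma\cdot z=\alpha_{q(z)}(\gamma)\,z,\qquad z\in U,
\end{equation}
defines a smooth action of $\Gamma$ on $U$. It coincides with \eqref{eq:perm} outside the compact set $\{q\leq2\}$, so we can extend it to $S$ by \eqref{eq:perm}.

The action \eqref{eq:radial} preserves $\mu_U$. Indeed, let $t=q(z)$. The differential of $z\mapsto\gamma\cdot z$ at $z$ is
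\[
D\alpha_t(\gamma)\circ(\mathrm{Id}+\xi\otimes dq),\qquad\text{where}\quad\xi=\frac{d}{dt'}\Big|_{t'=t}\alpha_t(\gamma)^{-1}\alpha_{t'}(\gamma)z.
\]
We have $dq(\xi)=0$, so the second factor has determinant $1$.

Let $\beta:\RR\to[0,1]$ be a smooth function equal to $1$ on $(-\infty,3]$ and to $0$ on $[4,\infty)$, and extend $\beta\circ q$ by zero to $S$. If $\mu_{\mathrm{rd}}$ is the round volume, then
\[
\mu_S=(\beta\circ q)\,\mu_U+(1-\beta\circ q)\,\mu_{\mathrm{rd}}
\]
is a volume on $S$. It is invariant, because the action is given by \eqref{eq:perm} near the support of the second term.

Finally, consider the open set $\{q<1\}$. There $\rho_{q(z)}$ is the restriction of $\rho$, which is defined on the whole of $\Gamma$. We use on this set the coordinates $y_\phi=\rho(s_\phi)x_\phi$. The expression of $q$ does not change, and the action becomes
\begin{equation}\label{eq:inner}
\gamma\cdot(y,w)=\Big(\big(\rho(\gamma)\,y_{\bar\gamma^{-1}\phi}\big)_\phi,\ w\Big).
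\end{equation}
Send $g\Gamma\in\Sigma$ to the point with $y_\phi=[g,0,0]$ for all $\phi$ and $w=0$. By Lemma \ref{lem:Lambda} this is an embedding of $\Sigma$ in $S$. The group $C$ fixes the zero section of $E$, so by \eqref{eq:inner} the group $\Gamma$ acts on the image by left translations. As $j\geq0$ is arbitrary, Theorem \ref{thm:B} is proved. \qed

\section{Computation of the normal bundle}\label{sec:normal}

Let $A=G\times_\Gamma S$. It is a closed $G$-manifold with an invariant volume. It contains the invariant submanifold $P=G\times_\Gamma\Sigma$, which we identify with $\Sigma\times\Sigma$ by
\[
[g_1,g\Gamma]\longmapsto(g_1\Gamma,\,g_1g\Gamma).
\]
Then $G$ acts diagonally on $\Sigma\times\Sigma$, and the bundle map $A\to\Sigma$ restricts to the first projection.

Let $\Gamma\times\Gamma$ act trivially on $\RR^j$, and on $Q^\Phi$ by
\[
\big((\gamma_1,\gamma_2)u\big)_\phi=(\gamma_2,c(\gamma_1))\,u_{\bar\gamma_1^{-1}\phi},
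\]
where $(\gamma_2,c(\gamma_1))\in\Lambda\times C$. Put $\mathcal R=\RR[\Phi\times\Phi]^m$, with the left regular action of $\Gamma\times\Gamma$. As $\fh=\fg\otimes\CC$, we have
\[
Q^\Phi=\big(\fg\otimes(\CC\otimes\mathcal R)\big)\oplus\big((\fc\oplus\fc')\otimes\mathcal R\big),
\]
all tensor products being taken over $\RR$. Here $(\gamma_1,\gamma_2)$ acts through $\gamma_2$ on $\fg$ and on $\fc$, through $\gamma_1$ on $\fc'$, and trivially on $\CC$. Let $f\in\mathcal R\subset\CC\otimes\mathcal R$ be the sum of all basis vectors of $\mathcal R$, and let $M_1$ be its orthogonal complement in the real Euclidean space $\CC\otimes\mathcal R$. We put
\[
M_2=\big((\fc\oplus\fc')\otimes\mathcal R\big)\oplus\RR^j,\qquad M=(\fg\otimes M_1)\oplus M_2.
\]
Thus $M$ is an invariant complement of $\fg\otimes f$ in $Q^\Phi\oplus\RR^j$. Note that $\fg\otimes f$ is the diagonal copy in $Q^\Phi$ of the subspace $\fg\subset Q_0$.

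Let $\nu=[M]$ be the associated flat bundle over $P=(G\times G)/(\Gamma\times\Gamma)$, with the diagonal action of $G$. The group $\Gamma\times\Gamma$ preserves the Lebesgue measure of $M$, so the product of that measure with the Haar measure is an invariant volume $\mu_0$ on $\nu$.

\begin{prop}\label{prop:tube}
The bundle $\nu$ satisfies condition c) of Section \ref{sec:gluing}, with a map $\tau$ which is the inclusion $P\subset A$ on the zero section.
\end{prop}

\begin{proof}
For $g\in G$ and $v=(v_0,v_1,v_2)\in Q_0\oplus Q_1\oplus Q_2$, let
\[
\epsilon(g,v)=[\,g\exp(v_0),\,v_1,\,v_2\,]\in E,
\]
where $v_1$ is taken in the torus $T$. For $\gamma\in\Gamma$, $g'\in G$ and $\kappa\in C$ we have
\begin{equation}\label{eq:eps}
\epsilon(g\gamma^{-1},\gamma v)=\epsilon(g,v),\qquad(g',\kappa)\,\epsilon(g,v)=\epsilon(g'g,\kappa v).
\end{equation}
The map $v\mapsto\epsilon(g,v)$ is a local diffeomorphism at $0$, and it sends $\fg\subset Q_0$ into the $G$-orbit of $[g,0,0]$.

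Let $\mathcal U\subset\nu$ be the set of points $[g_1,g_2,(u,w)]$ such that $\sum_\phi|u_{\phi,2}|^2+|w|^2<1$, where $u_{\phi,2}$ is the component of $u_\phi$ in $Q_2$. This is well defined because $Q_2$ is orthogonal. The set $\mathcal U$ is open and invariant, and its fibers are star-shaped. In the coordinates $(y,w)$ of $\{q<1\}$, put
\[
\tau[g_1,g_2,(u,w)]=\Big[\,g_1,\ \Big(\big(\epsilon(g_1^{-1}g_2,u_\phi)\big)_\phi,\ w\Big)\Big].
\]
Let us replace $(g_1,g_2,u)$ by $(g_1\gamma_1^{-1},g_2\gamma_2^{-1},(\gamma_1,\gamma_2)u)$. By \eqref{eq:eps}, the coordinate $y_\phi$ becomes
\[
\epsilon\big(\gamma_1g_1^{-1}g_2\gamma_2^{-1},\,(\gamma_2,c(\gamma_1))u_{\bar\gamma_1^{-1}\phi}\big)=\rho(\gamma_1)\,\epsilon\big(g_1^{-1}g_2,\,u_{\bar\gamma_1^{-1}\phi}\big).
\]
By \eqref{eq:inner} the point $(y,w)$ is thus replaced by $\gamma_1\cdot(y,w)$, and $\tau$ is well defined. It is equivariant, and it is the inclusion of $P$ on the zero section.

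For fixed $g$, the map $(u,w)\mapsto((\epsilon(g,u_\phi))_\phi,w)$ is a local diffeomorphism from $Q^\Phi\oplus\RR^j$ to $S$ at the origin. Its differential identifies $\fg\otimes f$ with the tangent space of $\Sigma$. Since $M$ is a complement of $\fg\otimes f$, the map $\tau$ is a local diffeomorphism along the zero section. As $P$ is compact and embedded, $\tau$ is an open embedding near the zero section.
\end{proof}

The two factors of $\Sigma\times\Sigma$ play different roles in $A$. The point of the choices made in Section \ref{sub:E} is that the bundle $\nu$ does not distinguish them.

\begin{prop}\label{prop:swap}
The exchange of the two factors of $\Sigma\times\Sigma$ lifts to a $G$-equivariant automorphism $\sigma$ of $\nu$ which preserves $\mu_0$ and the coordinate $w\in\RR^j$.
\end{prop}

\begin{proof}
The exchange of the factors of $\Phi\times\Phi$ is an isometry of $\mathcal R$ which fixes $f$. It induces an isometry $\sigma_1$ of $M_1$. Together with the exchange of the two copies of $\fc$ in $\fc\oplus\fc'=\fc\oplus\fc\oplus\RR^6$, it induces an isometry $\sigma_2$ of $M_2$ which is the identity on $\RR^j$. On $M_i$ we have
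\[
\sigma_i\circ(\gamma_1,\gamma_2)=(\gamma_2,\gamma_1)\circ\sigma_i,\qquad i=1,2.
\]
For $g_1,g_2\in G$, let $\sigma_{g_1,g_2}=(\Ad(g_1^{-1}g_2)\otimes\sigma_1)\oplus\sigma_2$, a linear automorphism of $M$. The element $(\gamma_1,\gamma_2)$ acts on $\fg$ by $\Ad(\gamma_2)$ and the element $(\gamma_2,\gamma_1)$ acts by $\Ad(\gamma_1)$. Therefore
\[
\sigma_{g_1\gamma_1^{-1},\,g_2\gamma_2^{-1}}\circ(\gamma_1,\gamma_2)=(\gamma_2,\gamma_1)\circ\sigma_{g_1,g_2},
\]
and the formula $\sigma[g_1,g_2,v]=[g_2,g_1,\sigma_{g_1,g_2}(v)]$ defines an automorphism of $\nu$. It is equivariant because the diagonal action does not change $g_1^{-1}g_2$. It preserves $\mu_0$ because $\sigma_{g_1,g_2}$ has determinant $\pm1$.
\end{proof}

\section{Construction of the action on a product of spheres}\label{sec:product}

Suppose now that $j\geq1$. Let $\iota$ be the involution of $S$, and also of $M$, which changes the sign of the last coordinate $w_j$ of $w$. On $S$ it commutes with $\Gamma$ and preserves $\mu_S$, since it preserves $q$. Thus it acts on $A$ and on $\nu$, and it commutes with $G$, $\tau$ and $\sigma$.

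We apply Proposition \ref{prop:gluing} to the group $G\times\langle\iota\rangle$, with the data of Propositions \ref{prop:tube} and \ref{prop:swap}. We obtain a closed manifold $X$ of dimension $n+3$ with a volume preserving action of that group. Each of the two copies of $\hat A$ maps $G$-equivariantly to $\Sigma=G/\Gamma$. The stabilizers in $G$ are therefore discrete, and the action of $G$ is locally free.

It remains to identify $X$. The hemisphere $D=\{w_j\geq0\}\cup\{\infty\}$ of $S$ is invariant under $\Gamma$, and its boundary is the fixed locus of $\iota$. Let $A^+=G\times_\Gamma D$, so that $P\subset\partial A^+$. Let $W\subset X$ be the union of the closures $W_1$ and $W_2$ of the two copies of $A^+\setminus P$. As $\sigma$ preserves $w_j$, the intersection $W_1\cap W_2$ is the bundle of hemispheres $\{w_j\geq0\}$ in $S(\nu)$. The fixed locus of $\iota$ is a smooth hypersurface which divides $X$ into $W$ and $\iota(W)$. By the equivariant tubular neighborhood theorem, $X$ is diffeomorphic to the double of $W$.

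\begin{lem}\label{lem:W}
The manifolds $W$ and $\partial W$ are simply connected, and $W$ has the integral homology of $S^7$.
\end{lem}

\begin{proof}
The fibers of $A^+\to\Sigma$ are discs, and removing a neighborhood of the submanifold $P$ of the boundary does not change the homotopy type. Hence the projections $W_i\to\Sigma$ are homotopy equivalences. So is the projection $W_1\cap W_2\to P=\Sigma\times\Sigma$. Since $\sigma$ covers the exchange of the factors, these equivalences turn the inclusions of $W_1\cap W_2$ in $W_1$ and in $W_2$ into the two projections $\Sigma\times\Sigma\to\Sigma$.

Let $\pi=\pi_1(\Sigma)$. By van Kampen's theorem, $\pi_1(W)$ is the pushout of the two projections $\pi\times\pi\to\pi$. The elements $(a,1)$ kill the first copy of $\pi$ and the elements $(1,a)$ kill the second one, so this pushout is trivial.

As $\Sigma$ is a homology sphere, the reduced homology of $\Sigma\times\Sigma$ is $\ZZ^2$ in degree $3$ and $\ZZ$ in degree $6$. The map $H_3(\Sigma\times\Sigma)\to H_3(\Sigma)\oplus H_3(\Sigma)$ is an isomorphism. The Mayer--Vietoris sequence then gives $H_7(W)=\ZZ$ and $\tilde H_i(W)=0$ for $i\neq7$.

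The boundary $\partial W$ is the union of two copies of the spherical blow-up of $\partial A^+$ along $P$. They meet along a bundle of spheres of dimension $n-5\geq2$ over $P$, whose fundamental group is $\pi\times\pi$. The manifold $\partial A^+$ is a bundle of spheres of dimension $n-1$ over $\Sigma$, in which $P$ has codimension at least $3$. So each of the two pieces has fundamental group $\pi$, and $\pi_1(\partial W)$ is the same pushout as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Put $N=n-4=d|\Phi|+j-4$, so that $\dim W=N+7$. We have $N\geq9$ because $d\geq36$. By Lemma \ref{lem:W} and the Hurewicz theorem, a generator of $H_7(W)$ is represented by a map from $S^7$. By general position we can take this map to be an embedding in the interior of $W$. Its normal bundle is trivial, because $\pi_6(\SO(N))$ is the stable group $\pi_6(\SO)=0$ \cite{Bott}.

Let $Z\cong S^7\times D^N$ be a closed tubular neighborhood of this sphere, and let $W'$ be the closure of $W\setminus Z$. It is a cobordism between the simply connected manifolds $\partial Z$ and $\partial W$. It is simply connected since $N\geq3$, and by excision
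\[
H_*(W',\partial Z)=H_*(W,Z)=0.
\]
By Smale's $h$-cobordism theorem (see \cite[Theorem 9.1]{MilnorH}), $W'$ is a product. Thus $W$ is diffeomorphic to $S^7\times D^N$, and its double $X$ is diffeomorphic to $S^7\times S^N$.

By Moser's theorem \cite{Moser}, we can choose the diffeomorphism so that it carries the invariant volume to a constant multiple of the standard one. Since $j\geq1$ is arbitrary, every $N\geq N_0=d|\Phi|-3$ occurs.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
The projection of the irreducible lattice $\Delta$ to the first factor $G$ is injective and has dense image. The group $G$ is connected and simple, and it acts non-trivially on $X$. Hence $\Delta$ acts faithfully, by volume preserving diffeomorphisms isotopic to the identity.

The complement of the hypersurface $S(\nu)$ in $X$ has full measure and maps $G$-equivariantly to $\Sigma$. So $\Sigma$, with its Haar measure, is a measurable factor of $X$. By density, the image of $\Delta$ contains hyperbolic elements. Such an element acts on $\Sigma$ as a conjugate of a non-zero time map of the geodesic flow, which has positive entropy. It has therefore positive entropy on $X$.
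\end{proof}

\begin{rem}\label{rem:limits}
a) The construction cannot give a single sphere of dimension larger than $7$. Let $\eta$ be the rational Euler class of the action of the circle $\mathrm{PSO}(2)\subset G$. For a locally free circle action on $S^{2p+1}$, the Gysin sequence gives $\eta^p\neq0$. On the other hand $\eta^2=0$ on $\Sigma$, so $\eta^4=0$ on the union of two pieces which map equivariantly to $\Sigma$.

b) The proof rests on Lemma \ref{lem:path}, that is, on a non-trivial deformation of a lattice of $G$ inside a larger group. By Margulis' superrigidity, there is no such deformation for a simple group of real rank at least $2$.

c) The actions that we obtain are not ergodic, since they preserve the two halves of $X$. We have not tried to minimize $N_0$.
\end{rem}

\end{document}
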